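\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Eg}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ut}{\mathbf{U}_t}
\newcommand{\tUt}{\widetilde{\mathbf{U}}_t}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
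\newcommand{\sK}{\mathsf{K}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\kp}{\operatorname{kp}}
\newcommand{\tRes}{\widetilde{\operatorname{Res}}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title[Quantum groups via cyclic quiver varieties: a short proof]{A short proof of Qin's realization of quantum groups via cyclic quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum groups, quiver varieties, Grothendieck rings, dual canonical basis}

\begin{abstract}
Qin proved that a Grothendieck ring built from cyclic quiver varieties has the quantum group of type $\mathbb{ADE}$ as a quotient, and that its natural basis contains the rescaled dual canonical basis of the positive half. We give a short proof of both statements. The isomorphism follows from an elementary upper bound on the number of strata and from the fact that one quiver variety is a point. The quantum Serre relations need no verification, and the realization of the positive half, due to Hernandez and Leclerc, is obtained along the way.
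\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{History}

Let $Q$ be a Dynkin quiver, $\g$ the simple Lie algebra of the same type, and $\Ut(\g)$ its quantized enveloping algebra.

\subsubsection*{One-half quantum group}
Ringel \cite{Rin90} obtained $\Ut(\mathfrak n^+)$ as a Hall algebra. Lusztig \cite{Lus90,Lus91} obtained it, with its canonical basis, from perverse sheaves on the spaces of representations of $Q$. Hernandez and Leclerc \cite{HL15} later found $\Ut(\mathfrak n^+)$ and its dual canonical basis inside the quantum Grothendieck ring of a quantum loop algebra. They also identified Lusztig's spaces with certain graded quiver varieties. This identification was generalized by Leclerc and Plamondon \cite{LP13} and by Keller and Scherotzke \cite{KS16}.

\subsubsection*{Whole quantum group}
Bridgeland \cite{Bri13} constructed the whole quantum group from the Hall algebra of $2$-periodic complexes. Qin \cite{Qin16} gave a geometric version. He defined a ring $R$ from perverse sheaves on cyclic quiver varieties and identified it with a variant $\tUt(\g)$ of $\Ut(\g)$. Scherotzke and Sibilla \cite{SS16} compared the two constructions, using Qin's theorem. Lu and Wang \cite{LW21} extended the theorem to $\imath$quantum groups. Related bases of Hall algebras are studied in \cite{FLX23,LuP25}.

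Qin's proof has four main parts.
\begin{enumerate}
\item Cyclic quiver varieties are compared with graded ones by means of \cite{KS16}, so that \cite{HL15} applies to the two halves of $R$.
\item The $l$-dominant pairs, which label the strata, are decomposed by means of the modules over repetitive algebras studied in \cite{LP13}.
\item Each defining relation, including the Serre relations, is checked by decomposing sheaves.
\item The product of $R$ is compared with that of \cite{HL15}, in order to import the result on dual canonical bases.
\end{enumerate}
The proof in \cite{LW21} likewise checks the relations in ranks one and two, and reduces injectivity to \cite{HL15}.

\subsection{Main construction and result}

We reprove Qin's results, stated below as Theorems \ref{thm:tri}, \ref{thm:isom} and \ref{thm:basis}. No result of \cite{Qin16,HL15,LP13,KS16,Bri13} is used. From the theory of quiver varieties, the isomorphism needs only the facts through which $R$ is defined.

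The argument rests on two opposite inequalities. Let $R^+_\gamma$ be a graded piece of the positive half of $R$. Taking dimension vectors along the meshes of the Auslander--Reiten quiver gives
\[
\operatorname{rank}R^+_\gamma\le\dim\Ut(\mathfrak n^+)_\gamma .
\]
On the other hand, the relation for $[E_i,F_j]$ holds in $R$, because a certain quiver variety is a point. This relation forces every relation among the $E_i$ in $R$ to be a consequence of the Serre relations. Hence the monomials in the $E_i$ span a space of dimension at least $\dim\Ut(\mathfrak n^+)_\gamma$. Both inequalities must be equalities. This proves at once that the Serre relations hold, that the $E_i$ generate, and that all the expected strata are nonempty.

The same count shows that the strata of the positive half are Lusztig's orbits, which gives the statement on bases.

\subsection{Remarks}

The theorems are Qin's, and Theorem \ref{thm:basis} goes back to \cite{HL15}. Our contribution is the argument by two inequalities, which replaces parts (1), (2), (4) and most of part (3).

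Several ingredients are borrowed, although we prove them here. From \cite{Qin16} we take the idea of reading the Cartan part at the injective vertices, the use of Lemmas \ref{lem:mesh} and \ref{lem:point}, and the computation by leading terms in Proposition \ref{prop:K}. Lemma \ref{lem:lead} comes from \cite{VV03,Nak04}. The proof of Lemma \ref{lem:point} is a case of the description of quiver varieties by Grassmannians \cite{Lus98,ST11}. Expressing commutators by skew derivations is classical \cite[3.1.6]{Lus93}. Proposition \ref{prop:E} is the cyclic form of \cite[Theorem 9.11]{HL15}, and the reduction of paths in its proof is in the spirit of \cite{HL15,KS16}.

\section{Preliminaries}

\subsection{Quantum groups}

Let $I$ be the vertex set of $Q$ and $(a_{ij})$ the Cartan matrix. For $\gamma\in\N^I$ put $|\gamma|=\sum_i\gamma_i$. Let $\langle\ ,\ \rangle$ be the Euler form of $Q$, and put
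\[
(\gamma,\gamma')=\langle\gamma,\gamma'\rangle+\langle\gamma',\gamma\rangle,\qquad
\langle\gamma,\gamma'\rangle_a=\langle\gamma,\gamma'\rangle-\langle\gamma',\gamma\rangle .
\]

We work over $\KK=\Q(t^{1/2})$. The algebra $\tUt(\g)$ has generators $E_i$, $F_i$, $K_i$, $K_i'$ for $i\in I$. The $E_i$ satisfy the quantum Serre relations, and so do the $F_i$. The elements $K_i,K'_j$ all commute, and
\begin{equation}\label{eq:rel}
\begin{gathered}
K_iE_j=t^{a_{ij}}E_jK_i,\qquad K_iF_j=t^{-a_{ij}}F_jK_i,\\
K_i'E_j=t^{-a_{ij}}E_jK_i',\qquad K_i'F_j=t^{a_{ij}}F_jK_i',\\
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i'}{t-t^{-1}}.
\end{gathered}
\end{equation}
The quotient by the central elements $K_iK_i'-1$ is $\Ut(\g)$. We write $\tUt(\mathfrak n^+)$, $\tUt(\mathfrak h)$, $\tUt(\mathfrak n^-)$ for the subalgebras generated by the $E_i$, by the $K_i,K_i'$, and by the $F_i$.

Let ${}'\ff$ be the free $\KK$-algebra on $\theta_i$, $i\in I$, graded by $\N^I$. Let $\ff$ be its quotient by the Serre relations. As usual, $\theta_i\mapsto E_i$ identifies $\ff$ with $\tUt(\mathfrak n^+)=\Ut(\mathfrak n^+)$. Define linear operators on ${}'\ff$ by
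\[
\partial_i^{\pm}(\theta_{j_1}\cdots\theta_{j_n})=\sum_{l:\,j_l=i}t^{\pm(a_{ij_{l+1}}+\dots+a_{ij_n})}\,\theta_{j_1}\cdots\widehat{\theta_{j_l}}\cdots\theta_{j_n}.
\]
We use two textbook facts \cite[1.2.13, 1.2.15, 33.1]{Lus93}.
\begin{itemize}
\item[(U1)] $\dim\ff_\gamma$ is the number $\kp(\gamma)$ of partitions of $\gamma$ into positive roots.
\item[(U2)] The $\partial_i^+$ descend to $\ff$. If $\gamma\neq0$, an element of $\ff_\gamma$ killed by all $\partial_i^+$ is zero.
\end{itemize}

Lusztig's form is needed only for Theorem \ref{thm:basis}. We follow \cite[1.2]{Lus93}, with Lusztig's parameter equal to $t^{-1}$. Give $\ff\otimes\ff$ the product
\begin{equation}\label{eq:twist}
(y_1\otimes y_2)(y_3\otimes y_4)=t^{-(\deg y_2,\deg y_3)}y_1y_3\otimes y_2y_4,
\end{equation}
and let $\Delta:\ff\to\ff\otimes\ff$ be the homomorphism with $\Delta\theta_i=\theta_i\otimes1+1\otimes\theta_i$. Then $(\ ,\ )_L$ is the nondegenerate symmetric form with $(1,1)_L=1$,
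\[
(\theta_i,\theta_j)_L=\frac{\delta_{ij}}{1-t^2},\qquad (y,y'y'')_L=(\Delta y,y'\otimes y'')_L .
\]

\subsection{Quiver representations}\label{sec:rep}

Let $S_i$, $P_i$, $I_i$ be the simple, projective and injective representations of $Q$ over $\CC$ at the vertex $i$. Let $\Sigma$ and $\tau$ be the shift and the Auslander--Reiten translation of the derived category $D^b(Q)$. On objects we have $\Sigma^2=\tau^{-h}$, where $h$ is the Coxeter number.

Let $\Gamma$ be the Auslander--Reiten quiver of $D^b(Q)$ modulo $\Sigma^2$. Its vertex set is $X=X^+\sqcup X^-$, where $X^+$ consists of the indecomposable representations and $X^-=\Sigma X^+$. By Gabriel's theorem, dimension vectors identify $X^+$ with the set of positive roots. Put
\[
\cS=\{S_i,\Sigma S_i\mid i\in I\}\subset X.
\]
Let $P_s,I_s$ denote $P_i,I_i$ if $s=S_i$, and $\Sigma P_i,\Sigma I_i$ if $s=\Sigma S_i$. Then $\tau^{-1}I_s=P_{\Sigma s}$. The following is standard.
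\begin{itemize}
\item[(A)] Neither half $X^\pm$ contains an oriented cycle of $\Gamma$. If $x$ is none of the $I_s$, then $\tau^{-1}x$ and the targets of all arrows from $x$ lie in the same half as $x$.
\end{itemize}

Let $\rho_x$ be the sum of the paths of length two from $\tau x$ to $x$. The mesh category $\cC$ is the $\CC$-linear path category of $\Gamma$ modulo the $\rho_x$. By Happel's theorem \cite[I.5.6]{Hap88}, the mesh category of the Auslander--Reiten quiver of $D^b(Q)$ is equivalent to the category of indecomposables of $D^b(Q)$. Paths and meshes of $\Gamma$ lift to that quiver, so
\[
\hom(x,y):=\dim\cC(x,y)=\sum_{n\in\Z}\dim\Hom_{D^b(Q)}(x,\Sigma^{2n}y).
\]
For $x,y\in X^+$ this gives $\hom(x,y)=\dim\Hom(x,y)$ and $\hom(x,\Sigma y)=\dim\Ext^1(x,y)$. For all $x,y\in X$, the shift and Serre duality give
\[
\hom(\Sigma x,\Sigma y)=\hom(x,y),\qquad \hom(x,\tau y)=\hom(y,\Sigma x).
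\]
In particular,
\begin{equation}\label{eq:rigid}
\hom(s,\tau s)=\hom(s,\Sigma s)=0\qquad(s\in\cS).
\end{equation}

The rest of this subsection is needed only for Theorem \ref{thm:basis}. Let $\bE_\gamma$ be the space of representations of $Q$ on a graded space $W$ of dimension $\gamma$. Given $W=W^1\oplus W^2$, let $z\in\CC^*$ act through $\mathrm{id}_{W^1}\oplus z\,\mathrm{id}_{W^2}$. Let $\iota$ be the inclusion of the set of points having a limit as $z\to0$. The limit is a direct sum, so it defines a map $\ell$ from this set to $\bE_{\gamma^1}\times\bE_{\gamma^2}$. Put $\tRes=\ell_!\iota^*$. On Grothendieck groups of semisimple complexes, $t$ always acts as the shift $[1]$.

For $u\in\N^{X^+}$ put $M(u)=\bigoplus_x x^{\oplus u(x)}$. Lusztig's construction of the canonical basis (\cite{Lus90,Lus91}, \cite[Chapters 9 and 13]{Lus93}) reads as follows.
\begin{itemize}
\item[(U3)] The space $\ff_\gamma$ is identified with the $\KK$-span of the IC sheaves of the orbits in $\bE_\gamma$. The orbit of $M(u)$ gives the canonical basis element $b(u)$, and that of $S_i$ gives $\theta_i$. The functor $\tRes$ induces $t^{\langle\gamma^1,\gamma^2\rangle}$ times the $(\gamma^1,\gamma^2)$-component of $\Delta$.
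\end{itemize}
Let $\{b^*(u)\}$ be the basis dual to $\{b(u)\}$ under $(\ ,\ )_L$.

\subsection{Cyclic quiver varieties}\label{sec:var}

We describe Nakajima's cyclic quiver varieties at a primitive $2h$-th root of unity in terms of $\Gamma$.\footnote{In \cite{Qin16}, $X$ is called $\sigma\widehat I$, and our $W(x)$, $w(x)$ are written $W(\sigma x)$, $w(\sigma x)$. The Dynkin graph is bipartite, so the usual signs in the moment map can be absorbed into $B$ and $\alpha$.} Let $V,W$ be $X$-graded spaces of dimensions $v,w\in\N^X$. Consider triples $(B,\alpha,\beta)$ of linear maps
\[
B_a:V(x)\to V(y),\qquad \alpha_x:W(x)\to V(\tau x),\qquad \beta_x:V(x)\to W(x),
\]
indexed by the arrows $a:y\to x$ and the vertices $x$ of $\Gamma$. A linear combination $p$ of paths from $y$ to $x$ gives a map $B_p:V(x)\to V(y)$. We impose the moment map equations
\begin{equation}\label{eq:mu}
B_{\rho_x}+\alpha_x\beta_x=0\qquad(x\in X).
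\end{equation}
A solution is \emph{stable} if $\ker\beta$ contains no nonzero $B$-invariant graded subspace. It is \emph{costable} if the image of $\alpha$ generates $V$ under $B$.

Let $GL_v=\prod_xGL(V(x))$. The $GL_v$-orbits of stable solutions form a smooth variety $\cM(v,w)$. It has a proper map $\pi$ to the affine quotient $\cM_0(v,w)$ of the set of all solutions. The solutions that are both stable and costable give the \emph{regular stratum} $\cM_0^\reg(v,w)\subset\cM_0(v,w)$. Extension by zero gives closed embeddings $\cM_0(v,w)\subset\cM_0(v',w)$ for $v\le v'$. The union is denoted by $\cM_0(w)$. The group $GL_w$ acts on it and preserves each regular stratum.

Write $e_x$ for the unit vectors of $\Z^X$, and define $C:\Z^X\to\Z^X$ by
\[
(Cv)(x)=v(x)+v(\tau x)-\sum_{y\to x}v(y).
\]
For a pair $m=(v,w)$ put $u(m)=w-Cv$. The pair is \emph{$l$-dominant} if $u(m)\geq0$. We write $(v,w)\le(v',w')$ if $w=w'$ and $v\le v'$ componentwise. Define the bilinear form
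\[
d(m^1,m^2)=\sum_{x\in X}\Big(u(m^1)(x)\,v^2(\tau x)+v^1(x)\,w^2(x)\Big).
\]

Let $\cP_w$ be the set of pairs $m=(v,w)$ with $\cM_0^\reg(m)\neq\emptyset$. For $m\in\cP_w$, let $\cL(m)$ be the IC sheaf of $\cM_0^\reg(m)$. Let $\cK_w$ be the free $\Z[t^{\pm1}]$-module on these sheaves. For any pair $m$, let $\pi(m)$ be the direct image of the constant perverse sheaf on $\cM(m)$. The definition of Qin's ring rests on the following results of Nakajima \cite{Nak01,Nak04} and Varagnolo--Vasserot \cite{VV03}; see also the account in \cite[Section 3]{Nak11}.
\begin{itemize}
\item[(Q1)] The affine variety $\cM_0(w)$ is the disjoint union of the strata $\cM_0^\reg(m)$, $m\in\cP_w$. The set $\cP_w$ is finite and consists of $l$-dominant pairs.
\item[(Q2)] For every $m=(v,w)$, the class $\pi(m)$ is a $\Z[t^{\pm1}]$-combination of the $\cL(m')$ with $m'\in\cP_w$ and $m'\le m$. If $m\in\cP_w$, the coefficient of $\cL(m)$ is $1$.
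\item[(Q3)] For $w=w^1+w^2$, define $\tRes=\ell_!\iota^*$ on $\cM_0(w)$ as in Section \ref{sec:rep}. It induces a coassociative comultiplication on $\bigoplus_w\cK_w$. With $m^n=(v^n,w^n)$, we have
\[
\tRes\,\pi(v,w)=\sum_{v^1+v^2=v}t^{d(m^2,m^1)-d(m^1,m^2)}\,\pi(m^1)\boxtimes\pi(m^2).
\]
\end{itemize}

\section{The Grothendieck ring}

\subsection{Construction and main results}

From now on, $w$ is supported on $\cS$. We identify $\N^\cS$ with $\N^I\times\N^I$, the first factor corresponding to the $S_i$. The form $\langle\ ,\ \rangle_a$ is extended to $\N^\cS$ by adding its values on the two factors. Put $\cP=\bigsqcup_{w\in\N^\cS}\cP_w$ and
\[
R=\bigoplus_{w\in\N^\cS}R_w,\qquad R_w=\Hom_{\Z[t^{\pm1}]}(\cK_w,\Z[t^{\pm1/2}]).
\]
Let $\{\bL(m)\mid m\in\cP\}$ be the basis dual to $\{\cL(m)\}$. Qin's product on $R$ is dual to $t^{-\frac12\langle w^1,w^2\rangle_a}\tRes$. By (Q3), it is given by
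\begin{equation}\label{eq:prod}
(fg)(\pi(m))=\sum_{m^1+m^2=m}t^{\lambda(m^1,m^2)}f(\pi(m^1))\,g(\pi(m^2)),
\end{equation}
where elements of $R_w$ vanish on $\cK_{w'}$ for $w'\ne w$, and $\lambda$ is the antisymmetric bilinear form
\[
\lambda(m^1,m^2)=d(m^2,m^1)-d(m^1,m^2)-\tfrac12\langle w^1,w^2\rangle_a .
\]
Omitting the last term gives the \emph{untwisted product}, which is defined over $\Z[t^{\pm1}]$. A subscript $\KK$ denotes extension of scalars.

For $z\in X$ and $s\in\cS$, put\footnote{In \cite{Qin16}, $k_{S_i}$ is $(v^{f_i},w^{f_i})$ and $k_{\Sigma S_i}$ is $(v^{\Sigma f_i},w^{f_i})$.}
\[
v^z=\sum_{x\in X}\hom(z,x)\,e_x,\qquad k_s=(v^s,\,e_s+e_{\Sigma s}).
\]
We shall see in Proposition \ref{prop:EF} that $k_s\in\cP$. Let $R^0$ be the subalgebra generated by the $\bL(k_s)$. Put $R^+_\gamma=R_{(\gamma,0)}$, $R^-_\gamma=R_{(0,\gamma)}$ and $R^\pm=\bigoplus_\gamma R^\pm_\gamma$. Let $\cP^\pm\subset\cP$ index the basis of $R^\pm$.

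The following are the results of \cite[Section 3.1]{Qin16}.

\begin{Thm}[Triangular decomposition]\label{thm:tri}
Multiplication is an isomorphism of $\Z[t^{\pm1/2}]$-modules $R^+\otimes R^0\otimes R^-\to R$. The same holds for the untwisted product over $\Z[t^{\pm1}]$.
\end{Thm}

\begin{Thm}\label{thm:isom}
\textup{(i)} There is an isomorphism of $\KK$-algebras $\kappa:R_\KK\to\tUt(\g)$ with
\begin{align*}
\kappa\bL(0,e_{S_i})&=\frac{1-t^2}{t}E_i,&\kappa\bL(k_{\Sigma S_i})&=K_i,\\
\kappa\bL(0,e_{\Sigma S_i})&=\frac{t^2-1}{t}F_i,&\kappa\bL(k_{S_i})&=K_i'.
\end{align*}
It maps $R^+_\KK$, $R^0_\KK$, $R^-_\KK$ onto $\tUt(\mathfrak n^+)$, $\tUt(\mathfrak h)$, $\tUt(\mathfrak n^-)$.

\textup{(ii)} The elements $\bL(k_{S_i}+k_{\Sigma S_i})-1$ are central, and $\kappa$ identifies the quotient of $R_\KK$ by the ideal they generate with $\Ut(\g)$.
\end{Thm}

Put $N(\gamma)=\frac12(\gamma,\gamma)-|\gamma|$.

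\begin{Thm}[Dual canonical basis]\label{thm:basis}
The map $m\mapsto u(m)$ is a bijection $\cP^+\to\N^{X^+}$. For $m\in\cP_{(\gamma,0)}$ we have
\[
\kappa\bL(m)=t^{-\frac12N(\gamma)-|\gamma|}\,b^*(u(m)).
\]
\end{Thm}

\begin{Rem}
The sign of $N(\gamma)$ depends on a convention. Reversing the sign of the exponent in \eqref{eq:twist} replaces the form on $\ff_\gamma$ by $t^{N(\gamma)}(y^{\mathrm{rev}},y')_L$, as one sees on monomials. Here $\mathrm{rev}$ is the anti-automorphism fixing the $\theta_i$, which permutes the canonical basis. The dual canonical basis then consists of the elements $t^{-N(\gamma)}b^*(u)$, and the factor in Theorem \ref{thm:basis} becomes $t^{\frac12N(\gamma)-|\gamma|}$, as in \cite{Qin16}. (The arXiv version of \cite{Qin16} omits the coefficient $\frac12$ in the definition of $N$. The case of a simple root shows that it is needed.)
\end{Rem}

\subsection{Examples}

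\begin{Eg}[Type $\mathfrak{sl}_2$]
Here $X=\cS=\{S,\Sigma S\}$, and
\[
w=u(m)+\big(v(S)+v(\Sigma S)\big)(e_S+e_{\Sigma S}).
\]
An $l$-dominant pair thus amounts to four natural numbers, namely the coordinates of $u(m)$ and of $v$. They correspond to the exponents of $E,F$ and of $K',K$ in a PBW monomial. Lemma \ref{lem:count} extends this formula to all types.
\end{Eg}

\begin{Eg}[Type $\mathfrak{sl}_3$]
For $Q=(2\to1)$, the quiver $\Gamma$ is the hexagon
\[
S_1\to P_2\to S_2\to\Sigma S_1\to\Sigma P_2\to\Sigma S_2\to S_1 .
\]
Take $w=2e_{S_1}+e_{S_2}$. The pair $(v,w)$ is $l$-dominant only for $v=0$ and $v=e_{S_1}$. Hence the three monomials of degree $w$ in $\bL(0,e_{S_1})$ and $\bL(0,e_{S_2})$ are linearly dependent. Section \ref{sec:half} shows that the dependence can only be the Serre relation.
\end{Eg}

\section{Proofs}

\subsection{\texorpdfstring{$l$}{l}-dominant pairs}

\begin{Lem}\label{lem:mesh}
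For $z\in X$ we have $Cv^z=e_z+e_{\Sigma z}$.
\end{Lem}

\begin{proof}
Let $\tau x\to Y\to x\to\Sigma\tau x$ be an Auslander--Reiten triangle in $D^b(Q)$, so that $Y=\bigoplus_{y\to x}y$. The sequence
\[
\Hom(z,\tau x)\to\Hom(z,Y)\to\Hom(z,x)
\]
is exact. As $Y\to x$ is right almost split, the cokernel of the second map has dimension $\delta_{z,x}$. The kernel of the first map is the cokernel of $\Hom(\Sigma z,Y)\to\Hom(\Sigma z,x)$, which has dimension $\delta_{\Sigma z,x}$. Take the alternating sum of dimensions, and sum over the even shifts of $x$.
\end{proof}

Define $\Phi:\Z^X\to\Z^\cS$ by $\Phi(e_x)=\sum_s\hom(P_s,x)e_s$. If $x\in X^+$ has dimension vector $\gamma$, then $\Phi(e_x)=(\gamma,0)$ and $\Phi(e_{\Sigma x})=(0,\gamma)$. For $m=(v,w)$ put
\[
c(m)=\sum_{s\in\cS}v(I_s)\,e_s .
\]
For $c\in\N^\cS$ put $k_c=\sum_sc(s)k_s$ and $\Sigma c=\sum_sc(s)e_{\Sigma s}$. Lemma \ref{lem:mesh} and the equality $\hom(s,I_r)=\delta_{s,r}$ give
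\begin{equation}\label{eq:kc}
u(k_c)=0,\qquad c(k_c)=c .
\end{equation}

\begin{Lem}\label{lem:count}
The additive map $m\mapsto(u(m),c(m))$ is injective on $\Z^X\times\Z^\cS$, and
\begin{equation}\label{eq:count}
w=\Phi(u(m))+c(m)+\Sigma c(m).
\end{equation}
\end{Lem}

\begin{proof}
We have $Ce_x=e_x+e_{\tau^{-1}x}-\sum_{x\to y}e_y$. So the $s$-coordinate of $\Phi(Ce_x)$ is $(Cv^{P_s})(\tau^{-1}x)$. By Lemma \ref{lem:mesh}, this is $1$ if $x\in\{I_s,I_{\Sigma s}\}$ and $0$ otherwise. Hence $\Phi(Cv)=c(m)+\Sigma c(m)$. Since $\Phi(w)=w$, we get \eqref{eq:count}.

Suppose that $u(m)=0$ and $c(m)=0$. Then $w=0$ by \eqref{eq:count}, so $Cv=0$. Thus $v$ vanishes at all $I_s$, and
\[
v(x)=\sum_{x\to y}v(y)-v(\tau^{-1}x).
\]
By (A), descending induction along the arrows of each half gives $v=0$.
\end{proof}

\begin{Cor}\label{cor:count}
\textup{(a)} If $w=(\gamma,0)$, then every $l$-dominant $m=(v,w)$ has $c(m)=0$, and $m\mapsto u(m)$ embeds these pairs into $\{u\in\N^{X^+}\mid\Phi(u)=w\}$. This set has $\kp(\gamma)$ elements. The same holds for $w=(0,\gamma)$ and $X^-$.

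\textup{(b)} If $w=e_{S_i}+e_{\Sigma S_j}$, the only $l$-dominant pairs are $(0,w)$ and, when $i=j$, the two incomparable pairs $k_{S_i}$ and $k_{\Sigma S_i}$.

\textup{(c)} If $u(m)=0$, or $u(m)=e_r$ with $r\in\cS$, then there is no $l$-dominant pair $m'>m$.
\end{Cor}

\begin{proof}
For an $l$-dominant pair, all terms in \eqref{eq:count} are nonnegative. This gives (a), the count being Gabriel's theorem.

In (b), the only nonnegative solutions $(u,c)$ of \eqref{eq:count} are $(w,0)$ and, if $i=j$, $(0,e_{S_i})$ and $(0,e_{\Sigma S_i})$. The last two have incomparable $c$, so the corresponding pairs are incomparable.

In (c), let $m'\ge m$ be $l$-dominant, and put $c=c(m')-c(m)\ge0$. Then $\Phi(u(m))=\Phi(u(m'))+c+\Sigma c$. The coordinates on the left add up to at most $1$. Hence $c=0$ and $u(m')=u(m)$, so $m'=m$.
\end{proof}

\subsection{Commutation relations}

We say that $f\in R$ has \emph{leading pair} $m\in\cP$ if $f$ is a power of $t^{1/2}$ times $\bL(m)$, plus a combination of the $\bL(m')$ with $m'>m$. By triangularity, elements with distinct leading pairs are linearly independent. They form a basis of $R$ if each $m\in\cP$ occurs exactly once.

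\begin{Lem}\label{lem:lead}
If $m^1,m^2\in\cP$, then $m^1+m^2\in\cP$, and $\bL(m^1)\bL(m^2)$ has leading pair $m^1+m^2$, with coefficient $t^{\lambda(m^1,m^2)}$. Thus leading pairs add under multiplication.
\end{Lem}

\begin{proof}
Direct sums preserve stability and costability, so
\begin{equation}\label{eq:sum}
\cM_0^\reg(m^1)\oplus\cM_0^\reg(m^2)\subset\cM_0^\reg(m^1+m^2).
\end{equation}
By (Q2), $\bL(m^n)$ vanishes on $\pi(m)$ unless $m\geq m^n$, and equals $1$ on $\pi(m^n)$. By \eqref{eq:prod}, the product vanishes on $\pi(m)$ unless $m\ge m^1+m^2$, and equals $t^{\lambda(m^1,m^2)}$ on $\pi(m^1+m^2)$. The same is then true with $\cL$ in place of $\pi$, because $\cL(m)-\pi(m)$ is a combination of the $\pi(m')$ with $m'<m$.
\end{proof}

The next lemma is the only geometric computation needed for Theorem \ref{thm:isom}.

\begin{Lem}\label{lem:point}
For $s\in\cS$, the variety $\cM(v^s,e_s)$ is a point. Hence $\pi(v^s,e_s)=\cL(0,e_s)$.
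\end{Lem}

\begin{proof}
By \eqref{eq:rigid} we have $V(\tau s)=0$, so $\alpha=0$. Then \eqref{eq:mu} says that $(V,B)$ is a contravariant linear functor on $\cC$. By Yoneda's lemma, the linear form $\beta$ on $V(s)$ amounts to a morphism of functors
\[
V\to\cC(s,-)^*,\qquad \xi\mapsto\big(p\mapsto\beta B_p\xi\big).
\]
Its kernel is the largest $B$-invariant graded subspace of $\ker\beta$. Both functors have dimension vector $v^s$, so stability means that this morphism is an isomorphism. There is therefore exactly one stable orbit. Finally, $\cM_0(e_s)=\{0\}$ by (Q1) and Corollary \ref{cor:count}(a).
\end{proof}

Directly from the definition of $\lambda$, we have for $s,r\in\cS$
\begin{equation}\label{eq:lambda}
\begin{split}
\lambda\big((v^s,w),(0,e_r)\big)&=v^s(\tau r)-v^s(r)-\tfrac12\langle w,e_r\rangle_a\\
&=\hom(r,\Sigma s)-\hom(s,r)-\tfrac12\langle w,e_r\rangle_a .
\end{split}
\end{equation}

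\begin{Prop}\label{prop:EF}
All $k_s$ belong to $\cP$, and
\[
[\bL(0,e_{S_i}),\bL(0,e_{\Sigma S_j})]=\delta_{ij}(t-t^{-1})\big(\bL(k_{S_i})-\bL(k_{\Sigma S_i})\big).
\]
\end{Prop}

\begin{proof}
Put $s=S_i$, $r=\Sigma S_j$, $w=e_s+e_r$, and call the commutator $g$. Since $\lambda((0,e_s),(0,e_r))=0$, it vanishes on $\pi(0,w)=\cL(0,w)$. If $i\neq j$, then $g=0$ by Corollary \ref{cor:count}(b).

Let $i=j$, so that $r=\Sigma s$. We evaluate $g$ on $\pi(k_s)$ by \eqref{eq:prod}. If $0\neq v\le v^s$, then $\cM(v,e_r)$ is empty: we have $v(r)=0$ by \eqref{eq:rigid}, so $\beta=0$. Hence only the decomposition $k_s=(v^s,e_s)+(0,e_r)$ contributes. By \eqref{eq:lambda}, $\lambda((v^s,e_s),(0,e_r))=1$. Lemma \ref{lem:point} now gives
\[
g(\pi(k_s))=t-t^{-1}.
\]
In particular, $\pi(k_s)$ is not a multiple of $\cL(0,w)$. By (Q2) and Corollary \ref{cor:count}(b), it follows that $k_s\in\cP$ and that $\pi(k_s)-\cL(k_s)$ is a multiple of $\cL(0,w)$. So $g(\cL(k_s))=t-t^{-1}$. Exchanging $s$ and $r$ gives $k_r\in\cP$ and $g(\cL(k_r))=-(t-t^{-1})$. These values determine $g$.
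\end{proof}

\begin{Prop}\label{prop:K}
We have $\bL(k_c)\bL(k_{c'})=\bL(k_{c+c'})$ for $c,c'\in\N^\cS$. For $s\in\{S_i,\Sigma S_i\}$ and $r\in\{S_j,\Sigma S_j\}$, we have
\[
\bL(k_s)\bL(0,e_r)=t^{\mp a_{ij}}\,\bL(0,e_r)\bL(k_s),
\]
with the upper sign exactly when $s$ and $r$ lie in the same half of $X$.
\end{Prop}

\begin{proof}
By Lemma \ref{lem:lead} and Corollary \ref{cor:count}(c), each of these products equals its leading term. So it suffices to compute $\lambda$. Since $u(k_s)=0$,
\[
d(k_s,k_r)=\hom(s,r)+\hom(s,\Sigma r)=2\delta_{ij}-\langle S_i,S_j\rangle .
\]
Hence $\lambda(k_s,k_r)=\langle S_i,S_j\rangle_a-\frac12\cdot2\langle S_i,S_j\rangle_a=0$, which gives the first formula.

Next, $\hom(r,\Sigma s)-\hom(s,r)$ equals $-\langle S_j,S_i\rangle$ if $s,r$ lie in the same half, and $\langle S_i,S_j\rangle$ otherwise. Subtracting $\frac12\langle S_i,S_j\rangle_a$, we get $\lambda(k_s,(0,e_r))=\mp a_{ij}/2$ from \eqref{eq:lambda}.
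\end{proof}

By these two propositions, the elements
\begin{align*}
\sE_i&=\frac{t}{1-t^2}\bL(0,e_{S_i}),&\sK_i&=\bL(k_{\Sigma S_i}),\\
\sF_i&=\frac{t}{t^2-1}\bL(0,e_{\Sigma S_i}),&\sK_i'&=\bL(k_{S_i})
\end{align*}
of $R_\KK$ satisfy all defining relations of $\tUt(\g)$, except possibly the Serre relations. Moreover, $\{\bL(k_c)\mid c\in\N^\cS\}$ is a basis of $R^0$, which is therefore the polynomial ring in the $\sK_i,\sK_i'$.

\subsection{Proof of the one-half quantum group}\label{sec:half}

Define algebra homomorphisms $\phi^\pm:{}'\ff\to R^\pm_\KK$ by $\phi^+(\theta_i)=\sE_i$ and $\phi^-(\theta_i)=\sF_i$.

\begin{Prop}\label{prop:half}
The maps $\phi^\pm$ induce isomorphisms $\ff\to R_\KK^\pm$, and the maps $u:\cP^\pm\to\N^{X^\pm}$ are bijective.
\end{Prop}

\begin{proof}
Applying \eqref{eq:rel} to monomials, we obtain for all $y\in{}'\ff$
\begin{align*}
(t-t^{-1})[\phi^+(y),\sF_i]&=\phi^+(\partial_i^+y)\,\sK_i-\phi^+(\partial_i^-y)\,\sK_i',\\
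(t-t^{-1})[\sE_i,\phi^-(y)]&=\phi^-(\partial_i^-y)\,\sK_i-\phi^-(\partial_i^+y)\,\sK_i'.
\end{align*}
Fix a sign. The products $\bL(m)\bL(k_s)$, with $m\in\cP^\pm$ and $s\in\cS$, have leading pairs $m+k_s$. These are distinct, because $c(m+k_s)=e_s$. So the products are linearly independent, and the formulas above show that
\[
\phi^\pm(y)=0\quad\Longrightarrow\quad\phi^\pm(\partial_i^+y)=0\ \text{ for all }i .
\]
The kernel of $\phi^\pm$ is graded and is zero in degree $0$. By (U2) and induction on $|\gamma|$, every element of degree $\gamma$ in this kernel has image zero in $\ff$. Thus $\ker\phi^\pm$ is contained in the Serre ideal. With (U1) and Corollary \ref{cor:count}(a), we get
\[
\kp(\gamma)=\dim\ff_\gamma\ \le\ \dim\phi^\pm({}'\ff_\gamma)\ \le\ \operatorname{rank}R^\pm_\gamma\ \le\ \kp(\gamma).
\]
So all three inequalities are equalities. The first says that $\ker\phi^\pm$ is the Serre ideal. The second says that $\phi^\pm$ is surjective. The third says that the embedding in Corollary \ref{cor:count}(a) is onto, even when restricted to $\cP^\pm$.
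\end{proof}

\subsection{Proof of the triangular decomposition}

\begin{proof}[Proof of Theorem \ref{thm:tri}]
For $m^\pm\in\cP^\pm$ and $c\in\N^\cS$, the product $\bL(m^+)\bL(k_c)\bL(m^-)$ has leading pair $m=m^++k_c+m^-$, and
\[
(u(m),c(m))=\big(u(m^+)+u(m^-),\,c\big).
\]
By Proposition \ref{prop:half}, the right hand side runs exactly once through $\N^X\times\N^\cS$. By Lemma \ref{lem:count}, every element of $\cP$ is therefore the leading pair of exactly one of these products. So they form a basis of $R$. The untwisted product differs from Qin's by a power of $t^{1/2}$ on homogeneous elements, and the same argument applies to it over $\Z[t^{\pm1}]$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:isom}]
(i) By Proposition \ref{prop:half}, the $\sE_i$ and the $\sF_i$ satisfy the Serre relations. So there is a homomorphism $\phi:\tUt(\g)\to R_\KK$ sending $E_i,F_i,K_i,K_i'$ to $\sE_i,\sF_i,\sK_i,\sK_i'$. Consider
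\[
\ff\otimes\KK[K_i,K_i'\mid i\in I]\otimes\ff\longrightarrow\tUt(\g)\xrightarrow{\ \phi\ }R_\KK ,
\]
where the first map sends $\theta_i$ to $E_i$ in the left factor and to $F_i$ in the right factor, and then multiplies. The first map is surjective by \eqref{eq:rel}. The composite is bijective by Propositions \ref{prop:K} and \ref{prop:half} and Theorem \ref{thm:tri}. Hence $\phi$ is bijective, and $\kappa=\phi^{-1}$ has the stated properties.

(ii) By Proposition \ref{prop:K}, $\kappa\bL(k_{S_i}+k_{\Sigma S_i})=K_iK_i'$. The claim follows from (i).
\end{proof}

\section{Comparison of bases}

\subsection{Strata and orbits}

The number $\hom(S_i,\tau S_j)=\dim\Ext^1(S_j,S_i)$ is $1$ if $Q$ has an arrow $j\to i$, and $0$ otherwise. For each arrow $j\to i$, fix a path $p_{ij}$ in $\Gamma$ that spans $\cC(S_i,\tau S_j)$. For $w=(\gamma,0)$, the maps
\[
\beta_{S_i}B_{p_{ij}}\alpha_{S_j}:W(S_j)\to W(S_i)
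\]
define a morphism $\Psi:\cM_0(w)\to\bE_\gamma$. It is $GL_w$-equivariant and commutes with direct sums.

\begin{Prop}\label{prop:E}
The morphism $\Psi$ is an isomorphism. It maps $\cM_0^\reg(m)$ onto the orbit of $M(u(m))$.
\end{Prop}

\begin{proof}
(i) \emph{$\Psi$ is a closed embedding.} Let $v$ be the sum of all $v'$ with $(v',w)\in\cP_w$. Then $\cM_0(w)=\cM_0(v,w)$ by (Q1). By the theorem of Le Bruyn and Procesi (\cite{LBP90}, see also \cite[Theorem 1.3]{Lus98}), its coordinate ring is generated by the traces of $B$ along oriented cycles and by the matrix entries of the maps $\beta B_p\alpha$, where $p$ is a path.

By Corollary \ref{cor:count}(a), $v$ vanishes at all $I_s$. By (A), every oriented cycle passes through some $I_s$. So the traces are zero.

Now let $p$ be a path from $S_i$ to $\tau S_j$. The mesh relations are homogeneous for the length of paths. So, after subtracting a multiple of $p_{ij}$ if necessary, $p$ becomes a combination of concatenations $p'\rho_xp''$ of the same length as $p$. By \eqref{eq:mu},
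\[
\beta B_{p'}B_{\rho_x}B_{p''}\alpha=-(\beta B_{p'}\alpha_x)(\beta_xB_{p''}\alpha),
\]
and $p',p''$ are shorter than $p$. By induction on the length, the entries of the maps $\beta B_{p_{ij}}\alpha$ generate the coordinate ring.

(ii) \emph{The strata are the orbits.} By Proposition \ref{prop:half}, $\cM_0(w)$ has $\kp(\gamma)$ nonempty strata. Their images are disjoint unions of orbits, and no orbit lies in two of them. By Gabriel's theorem, $\bE_\gamma$ has exactly $\kp(\gamma)$ orbits. Hence each stratum is a single orbit and $\Psi$ is surjective, so $\Psi$ is an isomorphism.

(iii) \emph{The labels agree.} For $m\in\cP^+$, write $\Psi(\cM_0^\reg(m))$ as the orbit of $M(u'(m))$. The map $u':\cP^+\to\N^{X^+}$ is bijective by (ii) and additive by \eqref{eq:sum}. So $u'\circ u^{-1}$ is an automorphism of the monoid $\N^{X^+}$, and it permutes the generators $e_x$. It also preserves dimension vectors, so it is the identity by Gabriel's theorem.
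\end{proof}

\subsection{Comparison of products}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
The first assertion is part of Proposition \ref{prop:half}. By Proposition \ref{prop:E} and (U3), $\Psi$ identifies $\KK\otimes\cK_{(\gamma,0)}$ with $\ff_\gamma$, and $\cL(m)$ with $b(u(m))$. It also identifies the two functors $\tRes$, since both are defined by the same $\CC^*$-action and by direct sums.

Define $\psi:R^+_\KK\to\ff$ by $f(y)=(y,\psi f)_L$ for $y\in\ff$. Then $\psi\bL(m)=b^*(u(m))$. For $f\in R^+_{\gamma^1}$ and $g\in R^+_{\gamma^2}$, (U3) gives
\[
(fg)(y)=t^{\langle\gamma^1,\gamma^2\rangle-\frac12\langle\gamma^1,\gamma^2\rangle_a}(\Delta y,\psi f\otimes\psi g)_L
=t^{\frac12(\gamma^1,\gamma^2)}\big(y,\psi(f)\psi(g)\big)_L .
\]
Since $N(\gamma^1+\gamma^2)=N(\gamma^1)+N(\gamma^2)+(\gamma^1,\gamma^2)$, the map given in degree $\gamma$ by $t^{-\frac12N(\gamma)-|\gamma|}\psi$ is an algebra homomorphism. It sends $\bL(0,e_{S_i})$ to $t^{-1}(1-t^2)E_i$, as does $\kappa$. These elements generate $R^+_\KK$ by Proposition \ref{prop:half}, so the two homomorphisms agree.
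\end{proof}

\end{document}
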